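# Schrödinger operators without maximal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ and $p\in(1,\infty)\setminus\{2\}$ we construct a smooth real potential $V$ such that $\Delta-V$ generates a positive bounded analytic semigroup on $L^p(\mathbb R^d)$ but does not have maximal regularity. This answers Brezis's maximal regularity question negatively for differential operators. It also answers Fackler's question on positive semigroups on $L^p$. If a drift term is allowed, one operator serves for all $p\ne2$.

## 1. Introduction

Let $-A$ generate a $C_0$-semigroup on a Banach space $X$. The operator $A$ has *maximal regularity* if, for every $f\in L^q(0,T;X)$, the solution of
$$u'+Au=f,\qquad u(0)=0$$
satisfies $u',Au\in L^q(0,T;X)$. This property does not depend on $q\in(1,\infty)$ or $T\in(0,\infty)$, and it implies that the semigroup is analytic.

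Amann [2] proved maximal regularity on $L^p$ for second order operators on uniformly regular Riemannian manifolds and for a large class of degenerate operators. He stresses that earlier work on the degenerate operators gave only the generation of an analytic semigroup. This raises a basic question: *for an elliptic differential operator on $L^p$, is maximal regularity really stronger than generation?*

### Previous results

On Hilbert spaces the two properties coincide (de Simon [7]). Brezis asked whether they coincide on $L^p$. Kalton and Lancien [13] showed that they do not, and Fackler [8, 10] gave explicit examples. These are multipliers with respect to conditional Schauder decompositions. According to the survey of Agresti and Veraar [1], "all known counterexamples are highly theoretical and not closely related to differential operators". The recent counterexamples in [16] concern non-UMD spaces, and those in [3, 17] concern time-dependent coefficients.

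For autonomous differential operators the known results are positive. Maximal regularity follows from contractivity on all $L^r$ (Lamberton [14]) and from Gaussian or generalized Gaussian bounds (Hieber–Prüss [11], Blunck–Kunstmann [4]). Weis [20, 21] proved it for every analytic semigroup of positive contractions on $L^p$. Fackler [9, Problem 4] asked whether positivity alone suffices on $L^p$. He found positive counterexamples on the lattices $\ell^p(\ell^q)$ with $p\ne q$ [10].

### New results

**Theorem A.** *Let $d\ge2$ and $p\in(1,\infty)\setminus\{2\}$. There is a real $V\in C^\infty(\mathbb R^d)$ with the following properties.*

1. *The operator $-\Delta+V$ is essentially self-adjoint on $C_c^\infty(\mathbb R^d)$ and is bounded below by $1$.*
2. *Its closure $H_p$ in $L^p(\mathbb R^d)$ has the maximal domain $\{u\in L^p:(-\Delta+V)u\in L^p\}$, and $-H_p$ generates a positive bounded analytic $C_0$-semigroup of angle $\pi/2$.*
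3. *$H_p$ does not have maximal regularity.*

*If $d\ge3$, one can also arrange that the negative part $V_-$ lies in $L^s(\mathbb R^d)$ for all $1\le s<d/2$.*

The exponent $d/2$ is sharp. If $V_-\in L^{d/2}$, then $V_-$ is infinitesimally form bounded. The semigroup is then analytic and quasi-contractive on every $L^p$, $1<p<\infty$ [15], and Weis's theorem gives maximal regularity.

The failure is not confined to an endpoint of the range of generation.

**Theorem B.** *Let $d\ge 2$. There is an operator $\mathcal A=-\Delta+b\cdot\nabla+c$ on $\mathbb R^d$, with smooth real coefficients, for which assertion 2 of Theorem A holds for every $p\in(1,\infty)$, with consistent semigroups. It has maximal regularity on $L^p(\mathbb R^d)$ if and only if $p=2$.*

Contractivity in Weis's theorem cannot be relaxed by any amount.

**Theorem C.** *Let $p\in(1,\infty)\setminus\{2\}$ and $\varepsilon>0$. There is a positive bounded analytic $C_0$-semigroup on $\ell^p$, with $\|T(t)\|\le1+\varepsilon$ for all $t\geq 0$, whose generator does not have maximal regularity.*

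The examples can also be viewed as degenerate operators on a bounded domain. Let $\Phi(x)=x/\sqrt{1-|x|^2}$. The isometry $u\mapsto|\det D\Phi|^{1/p}u\circ\Phi$ turns them into elliptic operators on $L^p$ of the open unit ball, with smooth real coefficients and a principal part that degenerates at the boundary. We do not treat the case $d=1$.

The proof has three steps. Section 2 constructs positive matrix counterexamples whose graph is a tree. Sections 4 and 5 realize them as the low-energy part of Schrödinger operators, with $L^p$ bounds that are uniform over all times. Section 6 combines infinitely many of these operators into one smooth potential. The use of lacunary eigenvalues comes from the multiplier method [8, 13]. The idea of realizing a graph operator as a low-energy limit goes back to Colin de Verdière [6].

### Notation and a necessary condition

Put $\kappa(z)=|z|/\operatorname{Re}z$ for $\operatorname{Re}z>0$. We write $\|\cdot\|_p$ for both function and operator norms. For a family $\mathcal T$ of operators on an $L^p$-space, let $\mathcal R(\mathcal T)$ be the least $C\le\infty$ such that
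$$\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p$$
for all finite families $T_j\in\mathcal T$, $f_j\in L^p$. Put $\mathcal R_p(A)=\mathcal R\{(1+tA)^{-1}:t>0\}$.

Suppose that $-A$ generates a bounded analytic semigroup on $L^p$ and that $A$ has maximal regularity. By Weis's characterization ([20, Theorem 4.2], [12, Chapter 17]), $1+A$ is then R-sectorial. In particular,
$$\mathcal R\{(1+tA)^{-1}:0<t\le\tfrac12\}<\infty. \tag{1}$$
All our examples violate (1). Thus $1+A$ is not R-sectorial of any angle, and so it has no bounded $H^\infty$-calculus either [12, Chapter 10].

## 2. A positive counterexample on a tree

A *tree matrix* is a real $N\times N$ matrix $A$, indexed by the vertices of a finite tree, such that:

- $A_{ij}<0$ if $i$ and $j$ are adjacent;
- $A_{ij}=0$ if $i\ne j$ are not adjacent;
- its eigenvalues satisfy $0<\mu_1<\dots<\mu_N$.

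Then $e^{-tA}$ is positive for $t\geq 0$. Let $\Pi_l$ be the spectral projection for $\{\mu_1,\dots,\mu_l\}$, and put $\mu_{N+1}=\infty$. Summation by parts gives, in any operator norm,
$$e^{-zA}=\sum_{l=1}^N\Big(\int_{\mu_l}^{\mu_{l+1}}ze^{-z\mu}\,d\mu\Big)\Pi_l,\qquad \|e^{-zA}\|\le\kappa(z)\max_l\|\Pi_l\|. \tag{2}$$

**Proposition 1.** *Let $F\subset(1,\infty)$ be finite, $r\in(1,\infty)\setminus\{2\}$, $\varepsilon>0$ and $\Lambda<\infty$. There are a tree matrix $A$ and positive masses $m_i$ such that, on the spaces $\ell^p(m)$,*
$$\max_l\|\Pi_l\|_p<1+\varepsilon\quad(p\in F),\qquad \mathcal R_r(A)>\Lambda .$$

*Proof.* Enlarge $F$ so that it is closed under $p\mapsto p'$. The adjoint of a tree matrix with respect to $m$ is a tree matrix, and $\mathcal R_r(A^*)=\mathcal R_{r'}(A)$. We may therefore assume $r<2$.

*The tree.* Let $\eta>0$ and $n\ge1$. Let $\mathcal D$ be the set of dyadic subintervals of $[0,1)$ of length at least $2^{-n}$. Each $I\in\mathcal D$ gives two vertices $x_I$ and $y_I$.

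- If $|I|=2^{-n}$, we call $x_I$ a *source* and give it mass $|I|$.
- If $|I|>2^{-n}$, we call $x_I$ a *relay* and give it mass $\eta|I|/n$.
- We call $y_I$ a *detector* and give it mass $\eta|I|$.

Join each $x_I$ to $y_I$. Join each relay $x_I$ to $x_{I^-}$ and $x_{I^+}$, where $I^\pm$ are the halves of $I$. The resulting graph is a tree. Define
$$\Theta u(y_I)=u(x_I),\qquad \Theta u(x_I)=\begin{cases}\frac12\big(u(x_{I^-})+u(x_{I^+})\big)&\text{for a relay},\\ 0&\text{for a source}.\end{cases}$$
The matrix $\Theta$ is strictly triangular if one lists the $x_I$ by increasing length and then the $y_I$.

We number the vertices $1,\dots,N$ in a different order. First come the sources, from left to right. Each source is followed immediately by all detectors whose interval has the same right endpoint. After these come the relays, in order of nonincreasing length.

For $1\le l\le N$, let $P_lf$ be the unique solution $u$ of
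$$u(i)=f(i)\quad(i\le l),\qquad u(i)=\Theta u(i)\quad(i>l).$$

*Upper bound.* Let $u=P_lf$. Define a step function $g$ on $[0,1)$ by $g=f(x_I)$ on $I$ for each source $x_I$ with number at most $l$, and $g=0$ elsewhere. Then $\|g\|_p\le\|f\|_p$. Write $g_I$ for the mean of $g$ over $I$. We estimate the contribution to $\|u\|_p^p$ of the vertices with number greater than $l$.

At such a source, $u=0$.

If a relay $x_I$ has number greater than $l$, then so do all shorter relays. Hence $u(x_I)=g_I$. There are $n$ generations of relays, so by Jensen's inequality these vertices contribute at most $\eta\|g\|_p^p$.

If a detector $y_I$ has number greater than $l$, then so do all relays. Hence $u(y_I)=g_I$. Let $x_J$ be the last source with number at most $l$. By our numbering, $I$ does not lie entirely to the left of $J$. If $I$ lies entirely to the right of $J$, then $g_I=0$. So only the chain $I_0\supset\dots\supset I_n=J$ of dyadic intervals containing $J$ contributes.

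Put $I_{n+1}=\emptyset$. The sets $I_k\setminus I_{k+1}$ are disjoint and have measure at least $|I_k|/2$. Doob's inequality for the dyadic maximal function $g^*$ gives
$$\sum_k|I_k|\,|g_{I_k}|^p\le2\|g^*\|_p^p\le2(p')^p\|g\|_p^p .$$
Altogether,
$$\|P_l\|_p^p\le1+\eta\big(1+2(p')^p\big).$$
Fix $\eta$, independent of $n$, such that $\|P_l\|_p<1+\varepsilon$ for all $l$ and all $p\in F$.

*Lower bound.* For $I\in\mathcal D$, let $f_I$ be the indicator of the sources contained in $I$, and let $l(I)$ be the number of the last of them. The detector $y_I$ has number greater than $l(I)$, so $P_{l(I)}f_I(y_I)=1$. Therefore
$$\Big\|\Big(\sum_I|f_I|^2\Big)^{1/2}\Big\|_r=(n+1)^{1/2},\qquad \Big\|\Big(\sum_I|P_{l(I)}f_I|^2\Big)^{1/2}\Big\|_r\ge\big(\eta(n+1)\big)^{1/r}.$$
Since $r<2$, we can fix $n$ such that $\mathcal R\{P_1,\dots,P_N\}>\Lambda$ on $\ell^r(m)$.

*The generator.* For $R>1$ put $A_R=\operatorname{diag}(R,R^2,\dots,R^N)(1-\Theta)$. By triangularity its eigenvalues are $R,\dots,R^N$. The vector $u=\zeta(\zeta-A_R)^{-1}f$ solves the triangular system
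$$u(i)=\frac{\zeta}{\zeta-R^i}\,f(i)+\frac{R^i}{R^i-\zeta}\,\Theta u(i).$$
Let $|\zeta|=R^{l+1/2}$ and $R\to\infty$. The pair of coefficients tends uniformly to $(1,0)$ if $i\le l$ and to $(0,1)$ if $i>l$. Hence $\zeta(\zeta-A_R)^{-1}\to P_l$ uniformly on this circle.

Integrating against $d\zeta/(2\pi i\zeta)$ gives $\Pi_l\to P_l$. Taking $\zeta=-R^{l+1/2}$ gives $(1+R^{-l-1/2}A_R)^{-1}\to P_l$. So $A_R$ satisfies both required inequalities for large $R$.

Finally, subtract a small $\delta>0$ from every entry $(i,j)$ with $i$ and $j$ adjacent. The eigenvalues stay simple, real and positive, and the strict inequalities persist. The result is a tree matrix. ∎

**Proof of Theorem C.** Apply Proposition 1 with $F=\{p\}$, $r=p$ and $\Lambda=k$, for $k=1,2,\dots$. Multiply the $k$-th matrix by a large constant, so that its lower bound uses only parameters $t\le\frac12$. The $\ell^p$-sum of the underlying spaces is lattice isometric to $\ell^p$. By (2), the direct sum of the semigroups satisfies $\|T(z)\|\le(1+\varepsilon)\kappa(z)$. It is positive, strongly continuous and analytic, and it violates (1). ∎

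## 3. Approximation of Schrödinger semigroups

If $H$ is self-adjoint and bounded below on a closed subspace of $L^2(\mathbb R^d)$, we extend functions of $H$ by zero on the orthogonal complement. We write
$$H_k\to H\quad\text{if}\quad\|e^{-H_k}-e^{-H}\|_2\to0 .$$
This is convergence in a metric, so diagonal arguments apply. It implies $\varphi(H_k)\to\varphi(H)$ in norm for continuous $\varphi$ with $\varphi(+\infty)=0$. It also implies convergence of discrete eigenvalues and of the spectral projections of isolated finite groups of them.

For $L\ge0$, let $\mathcal S_L$ be the class of operators given by a form
$$\int_\Omega\big(|\nabla u|^2+W|u|^2\big)\,dx+\int|u|^2\,d\beta$$
on $\{u\in H_0^1(\Omega):\int W|u|^2<\infty\}$. Here $\Omega\subset\mathbb R^d$ is open, $W$ is bounded on bounded sets, and $W\ge|x|^2-L$ on $\Omega$. The *barrier* $\beta$ is a finite nonnegative combination, possibly zero, of surface measures on bounded $(d-1)$-dimensional boxes in $\Omega$.

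We use three standard facts.

**Compactness.** The resolvents $(H+L+1)^{-1}$, $H\in\mathcal S_L$, are self-adjoint and map the unit ball of $L^2$ into one compact set. Within $\mathcal S_L$, strong resolvent convergence therefore implies norm resolvent convergence, and hence $H_k\to H$. In particular, suppose a nonnegative term of the form is multiplied by $k\to\infty$. By the monotone convergence theorem [19], the operators converge to the operator of the form restricted to the kernel of that term.

**Domination** [18, Chapter 2]. For $H\in\mathcal S_L$,
$$0\le e^{-tH}\le e^{Lt}e^{-t(-\Delta+|x|^2)}\le e^{Lt}e^{t\Delta}.$$
By Mehler's formula, $e^{-H}$ maps $L^p\to L^2$ and $L^2\to L^p$ with bounds depending only on $L$ and $d$. Consequently
$$\|\varphi(H)\|_p\le C_L\|e^{2H}\varphi(H)\|_2\qquad(1\le p\le\infty). \tag{3}$$

**Complex time Gaussian bounds** ([5, Proposition 4.1], [18, Chapter 7]). Self-adjointness and the domination above imply that the kernel of $e^{-zH}$ is bounded in modulus by
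$$C\,e^{L\operatorname{Re}z}(\operatorname{Re}z)^{-d/2}\exp\big(-c|x-y|^2\operatorname{Re}(1/z)\big), \tag{4}$$
where $C,c>0$ depend only on $d$.

A *weight* is a smooth function $w>0$ that equals $1$ outside a compact set. Let $L^p_w$ have norm $\|u\|_{p,w}=\|wu\|_p$, and put
$$M_{p,w}(H)=\sup_{\operatorname{Re}z>0}\kappa(z)^{-d-1}\|e^{-zH}\|_{p,w}.$$
The essential point of the next lemma is that $C_0$ depends on neither $L$ nor $w$.

**Lemma 2.** *There is $C_0=C_0(d)\ge1$ with the following property. Let $H_k\to H$ within one class $\mathcal S_L$, let $w$ be a weight, and let $1<p<\infty$.*

*(a) For every $T<\infty$,*
$$\limsup_k\sup_{0<\operatorname{Re}z\le T}\kappa(z)^{-d-1}\|e^{-zH_k}\|_{p,w}\le\max\{C_0,M_{p,w}(H)\}.$$

*(b) If $\inf\sigma(H)>0$, then $M_{p,w}(H)<\infty$ and $\limsup_kM_{p,w}(H_k)\le\max\{C_0,M_{p,w}(H)\}$.*

*Proof.* We have $w(x)/w(y)\le1+C_w\min\{1,|x-y|\}$. Hence (4) and Young's inequality give, for every $G\in\mathcal S_L$ and $1\le s\le\infty$,
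$$\|e^{-zG}\|_{s,w}\le C_1e^{L\operatorname{Re}z}\kappa(z)^d\Big(1+C'_w\min\big\{1,\kappa(z)\sqrt{\operatorname{Re}z}\big\}\Big), \tag{5}$$
with $C_1=C_1(d)\geq1$. Put $C_0=2C_1$.

(a) Choose $\kappa_0$ so large that the right side of (5) is at most $C_0\kappa(z)^{d+1}$ when $\kappa(z)\ge\kappa_0$ and $\operatorname{Re}z\le T$. Then choose $t_0>0$ so small that the same holds when $\kappa(z)\le\kappa_0$ and $\operatorname{Re}z\le t_0$.

The remaining $z$ lie in a compact subset of the open half-plane. There $e^{-zH_k}\to e^{-zH}$ uniformly in the $L^2$ operator norm. Interpolation with the bounds (5) for $s=1,\infty$ gives uniform convergence on $L^p$, and hence on $L^p_w$.

(b) For $G\in\mathcal S_L$ and $\operatorname{Re}z\ge2$, (3) gives
$$\|e^{-zG}\|_{p,w}\le C_{L,w}e^{-(\operatorname{Re}z-2)\inf\sigma(G)}.$$
Together with (5), this shows $M_{p,w}(H)<\infty$. Since $\inf\sigma(H_k)\to\inf\sigma(H)>0$, there is $T$ such that $\|e^{-zH_k}\|_{p,w}\le1$ for $\operatorname{Re}z\ge T$ and all large $k$. Now apply (a). ∎

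**Lemma 3.** *Let $V$ be smooth with $V\ge|x|^2-L$, and let $H=-\Delta+V$ on $\mathbb R^d$. For an open unit ball $B$, let $H^B$ be the Dirichlet realization on $\mathbb R^d\setminus\overline B$.*

*(a) $H^B\to H$ as the centre of $B$ tends to infinity.*

*(b) Suppose $V\ge0$ on $B$. Let $K$, with potential $W$, belong to some class $\mathcal S_{L'}$ and act on a Lipschitz domain $\Omega\Subset B$. Then there are real $V_k$ with $V_k-V\in C_c^\infty(B)$ such that*
$$-\Delta+V_k\to H^B\oplus K$$
*within one class $\mathcal S_{L''}$, and $\|(V_k)_-\|_{L^s(B)}\le\|W_-\|_{L^s(\Omega)}$ for all $s\ge1$.*

*Proof.* (a) The space $C_c^\infty$ is a core for $H$, and $H^B\phi=H\phi$ once $\overline B$ misses the support of $\phi$. This gives strong resolvent convergence.

(b) Let $\beta$ be the barrier of $K$. Let $W_k$ equal $V$ outside $B$, $k$ on $B\setminus\Omega$, and $W$ on $\Omega$. By monotone convergence, the operators on $\mathbb R^d$ with potential $W_k$ and barrier $\beta$ converge to $H^B\oplus K$. Here we use that an $H^1$ function vanishing on $B\setminus\Omega$ has zero trace on $\partial B$ and $\partial\Omega$.

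Now fix $k$. Let $\rho_\delta\ge0$ be a mollifier of radius $\delta$. Let $\chi_\delta\in C_c^\infty(B)$ take values in $[0,1]$, vanish within distance $\delta$ of $\partial B$, and equal $1$ in $B$ at distance at least $2\delta$ from $\partial B$. Put
$$V_{k,\delta}=(1-\chi_\delta)V+\chi_\delta\,\rho_\delta*(W_k+\beta).$$
On $B$ we have $V_{k,\delta}\ge-\rho_\delta*(1_\Omega W_-)$. This gives a common $L''$ and the $L^s$ bound.

As $\delta\to0$, the part of $V_{k,\delta}$ not involving $\beta$ converges to $W_k$ in $L^s(B)$ for all $s<\infty$. By Sobolev's inequality, the corresponding forms converge uniformly on the unit ball of $H^1$. The same is true of $\rho_\delta*\beta\to\beta$, because the trace $H^{3/4}\to L^2(\beta)$ is bounded and
$$\|u(\cdot+h)-u\|_{H^{3/4}}\le C|h|^{1/4}\|u\|_{H^1}.$$
So the resolvents converge in norm. A diagonal choice $\delta=\delta(k)$ finishes the proof. ∎

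## 4. Realizing a symmetric tree matrix

For an open box $Q_i$, let $\lambda_i$ be the first Dirichlet eigenvalue and $\phi_i>0$ the $L^2$-normalized ground state. For disjoint boxes $Q_1,\dots,Q_N$ put
$$K_0=\bigoplus_i(-\Delta_{Q_i}-\lambda_i),\qquad U\xi=\sum_i\xi_i\phi_i\quad(\xi\in\mathbb C^N).$$

**Proposition 4.** *Let $d\ge2$, let $S$ be a symmetric tree matrix, and let $v_1,\dots,v_N>0$. There are boxes $Q_i$ with disjoint closures and $|Q_i|=v_i$, a bounded Lipschitz domain $\Omega\supset\bigcup Q_i$, operators $K_\nu$ on $\Omega$, and numbers $\varepsilon_\nu\downarrow0$ such that*
$$K_\nu\to K_0\ \text{ within one class }\mathcal S_L,\qquad \|e^{-K_\nu/\varepsilon_\nu}-Ue^{-S}U^*\|_2\to0 . \tag{6}$$

*Proof.* **Step 1: geometry.** Choose a root of the tree. Choose bounded open intervals $J_i$ such that the intervals of the children of $i$ have disjoint closures contained in $J_i$. Put $\omega_i=J_i\times(0,1)^{d-2}$.

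Define $a_i<b_i$ recursively. Take $a_i=0$ at the root, $b_i=a_i+2+v_i/|J_i|$, and $a_j=b_i$ when $j$ is a child of $i$. Put
$$Q_i=\omega_i\times(a_i+1,b_i-1),\qquad \hat Q_i=\omega_i\times(a_i,b_i).$$
The box $\hat Q_j$ of a child stands on the box $\hat Q_i$ of its parent. For the edge $e=\{i,j\}$ their interface is $\Gamma_e=\omega_j\times\{b_i\}$. Boxes of non-adjacent vertices have disjoint closures.

Let $\Gamma=\bigcup\Gamma_e$ and $\Omega=\Gamma\cup\bigcup\hat Q_i$. Up to the order of the coordinates, $\Omega$ is the product of a simple rectilinear polygon and a cube. It is therefore Lipschitz.

For $k>0$ let $W=k1_{\hat Q_i\setminus Q_i}-\hat\lambda_i$ on $\hat Q_i$, where $\hat\lambda_i$ is chosen so that the first Dirichlet eigenvalue of $-\Delta+W$ on $\hat Q_i$ is $0$. Let $\hat\phi_i>0$ be the normalized ground state, and put
$$\hat K=\bigoplus_i(-\Delta_{\hat Q_i}+W),\qquad\hat U\xi=\sum_i\xi_i\hat\phi_i .$$
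As $k\to\infty$, monotone convergence gives $\hat\lambda_i\uparrow\lambda_i$, $\hat U\to U$ and $\hat K\to K_0$. Moreover $W\ge-\max\lambda_i$ for all $k$.

By a diagonal argument it suffices to fix $k$ and find operators $K_\varepsilon$ on $\Omega$, with potential at least $W-1$ for small $\varepsilon$, such that
$$K_\varepsilon\to\hat K,\qquad \|e^{-K_\varepsilon/\varepsilon}-\hat Ue^{-S}\hat U^*\|_2\to0\qquad(\varepsilon\downarrow0). \tag{7}$$

**Step 2: barriers.** We work with real functions. Let $\psi_{i,e}$ be the inward normal derivative of $\hat\phi_i$ on $\Gamma_e$, for $i\in e$. The function $\hat\phi_i$ is the product of the ground state of $\omega_i$ and a one-dimensional ground state. So $\hat\phi_i\in H^2(\hat Q_i)$, and $\psi_{i,e}$ is bounded and strictly positive.

Since $S_{ij}<0$ for $e=\{i,j\}$, we can define $\tau_e>0$ and $\alpha_i\in\mathbb R$ by
$$\tau_e\int_{\Gamma_e}\psi_{i,e}\psi_{j,e}=-S_{ij},\qquad \alpha_i=S_{ii}+\sum_{e\ni i}\tau_e\int_{\Gamma_e}\psi_{i,e}^2 .$$
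Let $Y$ be multiplication by $\alpha_i$ on $\hat Q_i$. Define $\gamma:H_0^1(\Omega)\to L^2(\Gamma)$ and $\Psi:\mathbb R^N\to L^2(\Gamma)$ by
$$\gamma v=\tau_e^{-1/2}v,\qquad\Psi\xi=\tau_e^{1/2}(\xi_i\psi_{i,e}+\xi_j\psi_{j,e})\qquad\text{on }\Gamma_e .$$
The map $\gamma$ is bounded, has dense range, and has kernel $\bigoplus H_0^1(\hat Q_i)$.

Let $q(u,v)=\int_\Omega(\nabla u\cdot\nabla v+Wuv)$ and $q(u)=q(u,u)$. Green's formula on each box and the choice of $\tau_e,\alpha_i$ give
$$q(\hat U\xi,v)=-\langle\Psi\xi,\gamma v\rangle\quad(v\in H_0^1(\Omega)),\qquad S=\hat U^*Y\hat U-\Psi^*\Psi. \tag{8}$$

Let $K_\varepsilon$ be the operator of the form
$$q_\varepsilon(u)=q(u)+\varepsilon^{-1}\|\gamma u\|^2+\varepsilon\langle Yu,u\rangle\qquad\text{on }H_0^1(\Omega).$$
The last term tends to $0$ in operator norm, so $K_\varepsilon\to\hat K$ by monotone convergence. Since $\hat K\ge0$ and $\ker\hat K=\operatorname{ran}\hat U$, the $(N+1)$-st eigenvalue of $K_\varepsilon$ stays above a positive constant for small $\varepsilon$.

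**Step 3: an a priori estimate.** There is $c$ such that
$$q(h)+c\|\gamma h\|^2\ge0\qquad\text{for all }h\in H_0^1(\Omega)\text{ with }\hat U^*h=0. \tag{9}$$
Otherwise, take $L^2$-normalized counterexamples with $c\to\infty$. They are bounded in $H^1_0$. A weak limit point $h$ satisfies $\|h\|_2=1$, $\gamma h=0$, $q(h)\le0$ and $h\perp\ker\hat K$, which is impossible.

Let $u$ be a normalized eigenfunction of $K_\varepsilon$ for one of its first $N$ eigenvalues, which we write as $\varepsilon\mu$. The min-max principle on $\operatorname{ran}\hat U$ gives $\mu\le\max\alpha_i$. Write $u=\hat U\xi+h$ with $\hat U^*h=0$, so that $|\xi|\le1$ and $\gamma h=\gamma u$. By (8) and (9),
$$\varepsilon\mu=q_\varepsilon(u)\ge-2\|\Psi\|\,\|\gamma u\|+(\varepsilon^{-1}-c)\|\gamma u\|^2-\varepsilon\|Y\|.$$
Hence $\|\gamma u\|=O(\varepsilon)$ and $\mu=O(1)$. Also $u$ is bounded in $H_0^1(\Omega)$.

**Step 4: the limit.** Given any sequence $\varepsilon\to0$, pass to a subsequence along which
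$$\mu\to\mu_0,\qquad u\to u_0\ \text{ weakly in }H_0^1\text{ and strongly in }L^2,\qquad\varepsilon^{-1}\gamma u\rightharpoonup g .$$
Then $\gamma u_0=0$ and $q(u_0)\le0$. So $u_0=\hat U\xi_0$ with $|\xi_0|=1$. The eigenvalue equation is
$$q(u,v)+\langle\varepsilon^{-1}\gamma u,\gamma v\rangle+\varepsilon\langle Yu,v\rangle=\varepsilon\mu\langle u,v\rangle. \tag{10}$$
Passing to the limit and using (8) gives $\langle g-\Psi\xi_0,\gamma v\rangle=0$ for all $v$. Since $\gamma$ has dense range, $g=\Psi\xi_0$.

Next take $v=\hat U\xi'$ in (10) and divide by $\varepsilon$. By (8),
$$-\langle\varepsilon^{-1}\gamma u,\Psi\xi'\rangle+\langle Yu,\hat U\xi'\rangle=\mu\langle u,\hat U\xi'\rangle .$$
In the limit this says $S\xi_0=\mu_0\xi_0$.

Apply this simultaneously to $N$ orthonormal eigenfunctions for the first $N$ eigenvalues. Their limits give an orthonormal eigenbasis of $S$. The rest of the spectrum contributes $O(e^{-c'/\varepsilon})$ to $e^{-K_\varepsilon/\varepsilon}$, with $c'>0$. Thus (7) holds along a subsequence of every sequence, which proves (7). ∎

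## 5. Building blocks

From now on we treat two cases together.

- **Case A** (Theorem A): $\mathcal P$ consists of the one given exponent, and all weights are identically $1$.
- **Case B** (Theorem B): $\mathcal P$ is the set of rational numbers in $(1,\infty)\setminus\{2\}$, and all weights are allowed.

**Proposition 5.** *There is $C_*=C_*(d)\ge C_0$ with the following property. Let $F\subset\mathcal P$ be finite, $r\in F$ and $\Lambda<\infty$. Then there are a weight $w$, equal to $1$ in Case A, and an operator $K\in\bigcup_L\mathcal S_L$ on a bounded Lipschitz domain, such that*
$$\inf\sigma(K)>0,\qquad M_{p,w}(K)\le C_*\quad(p\in F),\qquad\mathcal R_r(K)>\Lambda\ \text{ on }L^r_w .$$

*Proof.* Proposition 1 gives $A$ and $m$ with $\|\Pi_l\|_p\le2$ for $p\in F$ and $\mathcal R_r(A)>2^d\Lambda$. Since the graph is a tree, there are $\theta_i>0$ with $\theta_i^2A_{ij}=\theta_j^2A_{ji}$ on every edge. With $\theta=\operatorname{diag}(\theta_i)$, the tree matrix $S=\theta A\theta^{-1}$ is symmetric.

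*Matching the norms.* Choose $v_i,w_i>0$ such that
$$w_i\,\theta_i\,v_i^{1/p-1/2}=m_i^{1/p}\qquad(p\in\mathcal P). \tag{11}$$
In Case A take $w_i=1$ and solve for $v_i$, which is possible because $p\ne2$. In Case B take $v_i=m_i$ and $w_i=m_i^{1/2}/\theta_i$.

Apply Proposition 4. The boxes $Q_i$ have disjoint closures, so there is a weight $w$ equal to $w_i$ on $Q_i$. In Case A we take $w\equiv1$.

Put $E=U\theta$ and $E'=\theta^{-1}U^*$. Both operators are positive, and $U\varphi(S)U^*=E\varphi(A)E'$. Since $0\le\phi_i\le2^{d/2}v_i^{-1/2}$, Hölder's inequality and (11) give
$$E'E=1,\qquad\|E\|_{\ell^p(m)\to L^p_w}\le2^{d/2},\qquad\|E'\|_{L^p_w\to\ell^p(m)}\le2^{d/2}. \tag{12}$$

We show that $K=K_\nu$ works for large $\nu$. By (6), the first $N$ eigenvalues of $K_\nu$ are $\varepsilon_\nu(\mu_l+o(1))$. In particular they are positive and simple.

*Lower bound.* By (6), for each $t>0$,
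$$E'(1+tK_\nu/\varepsilon_\nu)^{-1}E\to(1+tA)^{-1}.$$
Positive operators extend to $\ell^2$-valued functions with the same norm. Hence (12) gives $\liminf\mathcal R_r(K_\nu)\ge2^{-d}\mathcal R_r(A)>\Lambda$.

*Upper bound for large times.* Let $\Pi_l^\nu$ be the spectral projection of $K_\nu$ for its first $l$ eigenvalues, $l\le N$. By (6), $\Pi^\nu_l\to E\Pi_lE'$ in the $L^2$ operator norm. By (3), these projections are uniformly bounded on $L^1$ and $L^\infty$. So they converge in norm on $L^p_w$. For $p\in F$ and large $\nu$, summation by parts as in (2) therefore gives
$$\|e^{-zK_\nu}\Pi^\nu_N\|_{p,w}\le(2^{d+1}+1)\kappa(z).$$

The $(N+1)$-st eigenvalue of $K_\nu$ converges to that of $K_0$, which is positive. By (3) there is $T$, independent of large $\nu$, such that
$$\|e^{-zK_\nu}(1-\Pi^\nu_N)\|_{p,w}\le1\qquad(\operatorname{Re}z\ge T).$$

*Upper bound for $\operatorname{Re}z\le T$.* On $(0,1)$ with Dirichlet conditions we have $\|e^{z(\partial^2+\pi^2)}\|_p\le C\kappa(z)$ with an absolute constant $C$. For $\operatorname{Re}z\le1$ this follows from (4) in dimension one. For $\operatorname{Re}z\ge1$ it follows from the sine series.

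By scaling, the same bound holds on every interval, with $\pi^2$ replaced by its first eigenvalue. On each box, $e^{-zK_0}$ is a tensor product of $d$ such operators, and $w$ is constant. Hence $M_{p,w}(K_0)\le C^d$.

Lemma 2(a) now completes the proof, with $C_*=\max\{C_0,C^d,2^{d+1}+2\}+1$. ∎

We express the lower bound in a form that survives approximation. An *$(r,w)$-test* is a finite family $\mathcal W=(t_j,f_j,g_j)$, where $t_j>0$ and the functions $f_j,g_j\ge0$ are bounded, compactly supported, and satisfy
$$\Big\|\Big(\sum f_j^2\Big)^{1/2}\Big\|_{r,w}\le1,\qquad\Big\|\Big(\sum g_j^2\Big)^{1/2}\Big\|_{r',1/w}\le1 .$$
Its value on an operator $H\ge0$ is
$$\mathcal W(H)=\sum_j\langle(1+t_jH)^{-1}f_j,g_j\rangle .$$
By duality and positivity, the operator $K$ of Proposition 5 has a test with $\mathcal W(K)>\Lambda$ whose functions vanish outside $\Omega$.

Now shrink $\Omega$, $K$, $w$ and the test by a dilation of ratio $\rho$, and renormalize the test functions. The numbers $M_{p,w}(K)$ and $\mathcal W(K)$ do not change. The spectrum is multiplied by $\rho^{-2}$, the $t_j$ by $\rho^2$, and $\|W_-\|_s$ by $\rho^{d/s-2}$, where $W$ is the potential of $K$. So, for any given $n$, we may also assume:

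**(∗)** The sets $\overline\Omega$ and $\operatorname{supp}(w-1)$ lie in an open unit ball, $\inf\sigma(K)>1$, and all $t_j\le\frac12$. Moreover $\|W_-\|_s\le2^{-n}$ whenever $1\le s\le d/2-1/n$.

## 6. Proof of Theorems A and B

### Step 1: inductive construction

Let $p_1,p_2,\dots$ be a sequence in $\mathcal P$ in which every element occurs infinitely often. Start with $V_0=|x|^2$, $w_0=1$ and $z_0=0$.

We construct unit balls $B_n$ with centres $z_n$, real smooth potentials $V_n$, weights $w_n$, and $(p_n,w_n)$-tests $\mathcal W_n$. Each $\mathcal W_n$ is supported in $B_n$ and has all $t_j\le\frac12$. With $H_n=-\Delta+V_n$, we require:

1. $|z_n|\ge4|z_{n-1}|+20$, and $V_n-V_{n-1}$ and $w_n-w_{n-1}$ belong to $C_c^\infty(B_n)$.
2. $\inf\sigma(H_n)>1$.
3. $M_{p,w_n}(H_n)<\max\{C_*,M_{p,w_{n-1}}(H_{n-1})\}+2^{-n}$ for $p\in\{p_1,\dots,p_n\}$.
4. $\mathcal W_k(H_n)>k$ for $1\le k\le n$.
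5. $\|(V_n)_-\|_{L^s(B_n)}\le2^{-n}$ for $1\le s\le d/2-1/n$.

Note that $\inf\sigma(H_0)=d>1$. The right side of condition 3 is finite by Lemma 2(b).

Suppose that stage $n-1$ is complete. By Lemmas 3(a) and 2(b), we can take $z_n$ so far out that $|z_n|\ge4|z_{n-1}|+20$ and the operator $H'=H_{n-1}^{B_n}$ satisfies the following: condition 2, condition 3 with the weight $w_{n-1}$, and condition 4 for $k<n$.

Apply Proposition 5 with $F=\{p_1,\dots,p_n\}$, $r=p_n$ and $\Lambda=n$. Arrange (∗) and translate into $B_n$. This gives $K$, $w$ and $\mathcal W_n$. Put $w_n=w_{n-1}w$. Then
$$M_{p,w_n}(H'\oplus K)=\max\{M_{p,w_{n-1}}(H'),M_{p,w}(K)\}.$$
Also $\mathcal W_k(H'\oplus K)=\mathcal W_k(H')$ for $k<n$, and $\mathcal W_n(H'\oplus K)=\mathcal W_n(K)$. So $H'\oplus K$ satisfies conditions 2–4.

Lemma 3(b) approximates $H'\oplus K$, within one class $\mathcal S_L$, by operators with smooth potentials satisfying conditions 1 and 5. Conditions 2 and 4 hold for all sufficiently close approximants, and so does condition 3 by Lemma 2(b). Take $H_n$ to be one of them. This completes the induction.

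The sequences $V_n$ and $w_n$ are eventually constant on each compact set. Let $V$ and $w$ be their smooth limits. Outside $\bigcup B_n$ we have $V=|x|^2$ and $w=1$. We keep the notation $L^p_w$ for this $w$.

By condition 2, $-\Delta+V\ge1$ on $C_c^\infty$. By condition 5, $V_-\in L^s$ for $1\le s<d/2$. By condition 3,
$$M_p:=\sup_nM_{p,w_n}(H_n)<\infty\qquad(p\in\mathcal P). \tag{13}$$

### Step 2: a Liouville property

*If $(1-\Delta+V)u=0$ in distributions on $\mathbb R^d$, and $u\in L^s(\mathbb R^d\setminus\bigcup B_n)$ for some $s\in(1,\infty)$, then $u=0$.*

We use an Agmon-type estimate. The function $u$ is smooth, and we may assume it is real. Let $R=|z_n|+2$. By condition 1, the annulus $R-1\le|x|\le2R+1$ meets no ball $B_k$. On it $V\geq 0$, so $|u|$ is subharmonic there. The mean value inequality gives $|u|\le C$ on $R\le|x|\le2R$, with $C$ independent of $n$.

Let $\chi=(\min\{1,e^{R-|x|}\}-e^{-R})_+$. Testing the equation with $\chi^2u$ gives
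$$2\int\chi^2u^2\le\int\big(|\nabla(\chi u)|^2+(1+V)\chi^2u^2\big)=\int|\nabla\chi|^2u^2 .$$
The gradient of $\chi$ vanishes outside $R<|x|<2R$. On that annulus $|\nabla\chi|^2\le2\chi^2+2e^{-2R}$. Therefore
$$(1-e^{-R})^2\int_{|x|<R}u^2\le e^{-2R}\int_{R<|x|<2R}u^2\le CR^de^{-2R}.$$
Letting $n\to\infty$ gives $u=0$.

### Step 3: generation

Step 2 with $s=2$ shows that $-\Delta+V$ is essentially self-adjoint on $C_c^\infty$. Let $H$ be its closure in $L^2$. For each $\phi\in C_c^\infty$ we have $H_n\phi=H\phi$ for large $n$. So the resolvents of $H_n$ converge strongly to those of $H$, and $e^{-zH_n}\to e^{-zH}$ strongly. In particular $e^{-tH}$ is positive.

Fatou's lemma and (13) give
$$\|e^{-zH}f\|_{p,w}\le M_p\,\kappa(z)^{d+1}\|f\|_{p,w}\qquad(p\in\mathcal P). \tag{14}$$
This holds first for bounded $f$ with compact support, and then, by truncation, for all $f\in L^2\cap L^p_w$. In Case B, Riesz–Thorin interpolation applied to $we^{-zH}w^{-1}$ extends (14) to all $p\in(1,\infty)$.

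Thus $e^{-zH}$ extends to a semigroup on $L^p_w$ that is bounded on every proper subsector of the half-plane. It is holomorphic, because it is locally bounded and its matrix elements between functions in $C_c^\infty$ are holomorphic.

For $\phi\in C_c^\infty$ we have
$$e^{-tH}\phi-\phi=-\int_0^te^{-sH}H\phi\,ds .$$
With (14), this proves strong continuity on $L^p_w$. It also shows that the negative generator $G_p$ extends $(-\Delta+V)|_{C_c^\infty}$.

By Step 2 with $s=p'$ and the Hahn–Banach theorem, $(1+G_p)C_c^\infty$ is dense in $L^p_w$. So $C_c^\infty$ is a core for $G_p$, and $G_p$ acts as $-\Delta+V$ in distributions.

Finally, suppose that $u$ and $f=(1-\Delta+V)u$ lie in $L^p_w$. Step 2 with $s=p$ shows that $u=(1+G_p)^{-1}f$. So $G_p$ has the maximal domain.

### Step 4: failure of maximal regularity

Condition 4 and strong resolvent convergence give $\mathcal W_k(H)\ge k$ for every $k$. On $B_k$ we have $w=w_k$, and the resolvents of $H$ and $G_{p_k}$ agree on the functions of the test. Hence, by Hölder's inequality,
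$$\mathcal R\{(1+tG_{p_k})^{-1}:0<t\le\tfrac12\}\ge k\qquad\text{on }L^{p_k}_w .$$
Each $p\in\mathcal P$ equals $p_k$ for infinitely many $k$. So $G_p$ violates (1) and does not have maximal regularity. In Case A we have $w\equiv1$, and Theorem A is proved.

In Case B, multiplication by $w$ is a positive isometry of $L^p_w$ onto $L^p$ that preserves $C_c^\infty$. It transforms $G_p$ into the realization $\mathcal A_p$ of
$$\mathcal A=w(-\Delta+V)w^{-1}=-\Delta+2\nabla\log w\cdot\nabla+V-w\Delta(1/w).$$
Step 3 gives the assertions on generation for all $p\in(1,\infty)$. By de Simon's theorem [7], $\mathcal A_2$ has maximal regularity.

Suppose $\mathcal A_p$ had maximal regularity for some $p\ne2$. Then (1) would hold for the exponents $2$ and $p$. By interpolation of the spaces $L^s(\ell^2)$, it would also hold for a rational exponent strictly between them. This contradicts what we have just shown, and Theorem B is proved. ∎
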